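# Two-sided depth bounds for non-normal affine monoids, and the depth conjecture for edge rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katthän decomposed the holes of an affine monoid $Q$ into families and bounded the depth of $k[Q]$ from above by one plus the smallest dimension of a family. Using the intersections of the families, we sharpen this upper bound and prove a lower bound, both for all non-normal affine monoids. The two bounds differ by at most the number of extreme rays minus the dimension, and they coincide for all simplicial and all seminormal monoids. For edge rings of graphs we prove a further sharp lower bound and determine when it is attained. This proves the conjecture of Hibi, Higashitani, Kimura and O'Keefe that a connected nonbipartite graph with at least seven vertices has an edge ring of depth at least seven.

## 1. Introduction

Let $k$ be a field and $Q$ an affine monoid. Put $\Lambda=\mathbb ZQ$, $C=\mathbb R_+Q$ and $\overline Q=\Lambda\cap C$. Let $F_0$ be the group of units of $Q$, and let $\mathfrak m\subset k[Q]$ be spanned by the monomials of $Q\setminus F_0$. Dimension and boundedness are always taken modulo $\mathbb RF_0$, and depth is taken at $\mathfrak m$. The elements of $\overline Q\setminus Q$ are the *holes* of $Q$.

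### Previous results

Katthän [K, Theorem 3.1] proved that there is a unique irredundant decomposition
$$\overline Q\setminus Q=\bigcup_{i=1}^l (X_i\cap C),\qquad X_i=q_i+\mathbb ZF_i,$$
with $q_i\in\overline Q$ and faces $F_i$ of $Q$. The $X_i$ are the *families of holes*. He related them to local cohomology [K, Theorem 4.4] and proved [K, Theorem 5.4]
$$\operatorname{depth}k[Q]\le 1+\min_i\dim F_i. \tag{1}$$
He obtained equality in special cases, for example when $Q$ is simplicial or seminormal and the families are pairwise disjoint [K, Theorem 5.14].

Local cohomology can also be described degree by degree, using complexes of faces of $C$. See Trung–Hoa [TH] and the Hochster-type formulas of Matusevich–Yu [MY]. Bruns, Li and Römer [BLR] studied local cohomology and gave lower bounds for the depth in the seminormal case. I know of no previous lower bound in terms of the families of holes that applies to arbitrary $Q$.

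For a finite simple graph $\Gamma$, the *edge ring* is $k[\Gamma]=k[t_ut_v:uv\in E(\Gamma)]$. Hibi, Higashitani, Kimura and O'Keefe [HHKO] found edge rings of depth $7$ and arbitrarily large dimension. These are the examples treated in [K, Example 5.13]. They conjectured that $\operatorname{depth}k[\Gamma]\ge7$ whenever $\Gamma$ has at least seven vertices [HHKO, Conjecture 0.1]. Here $\Gamma$ is understood to be connected and nonbipartite, since otherwise even the dimension can be less than $7$. To my knowledge this conjecture has remained open.

### New results

For $q\in\Lambda$, let $L(q)$ be the set of intersections of nonempty subcollections of $\{F_i:q\in X_i\}$. A *flat* is a coset $Y=p+\mathbb ZF$, where $p$ is a hole and $F\in L(p)$. We put $\dim Y=\dim F$. There are finitely many flats, and the maximal ones are the families of holes.

We attach two numbers to a flat $Y$.

* Let $L_Y$ be the order complex of the poset of flats strictly containing $Y$, and put
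$$c(Y)=\inf\{j\ge0:\widetilde H^{j-1}(L_Y;k)\ne0\}\in\mathbb N\cup\{\infty\}.$$
Since $\widetilde H^{-1}(\emptyset;k)=k$, families have $c(Y)=0$.
* Let $\beta(Y)$ be the largest dimension of a bounded face of the polyhedron $P_Y=(p+\mathbb RF)\cap C$.

The recession cone of $P_Y$ is $\mathbb R_+F$. If $\beta(Y)=0$, then $P_Y=v+\mathbb R_+F$ for some real vector $v$, and we put $Y^-=Y\cap(v-\operatorname{relint}\mathbb R_+F)$.

**Theorem A.** *Let $Q$ be a non-normal affine monoid of dimension $d$ with $\rho$ one-dimensional faces.*

*(a) With the minima taken over all flats,*
$$1+\min_Y\big(\dim Y+c(Y)-\beta(Y)\big)\ \le\ \operatorname{depth}k[Q]\ \le\ 1+\min_Y\big(\dim Y+c(Y)\big).$$

*(b) Every flat satisfies $\beta(Y)\le\rho-d$, and $\beta(Y)=0$ if $Q$ is seminormal. Thus the two bounds differ by at most $\rho-d$, and they coincide if $Q$ is simplicial or seminormal.*

*(c) If $q\notin-\operatorname{relint}C$ and $H^i_{\mathfrak m}(k[Q])_q\neq0$, then there are a flat $Y\ni q$ and an integer $j$ with*
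$$\widetilde H^j(L_Y;k)\ne0,\qquad \dim Y-\beta(Y)\le i-j-2\le\dim Y.$$
*Conversely, every flat $Y$ contains a point $q$ with $H^i_{\mathfrak m}(k[Q])_q\cong\widetilde H^{i-\dim Y-2}(L_Y;k)$ for all $i$.*

*(d) Suppose $\beta(Y)=0$ for all flats. Then for $q\notin-\operatorname{relint}C$,*
$$H^i_{\mathfrak m}(k[Q])_q\cong\bigoplus_{Y:\ q\in Y^-}\widetilde H^{i-\dim Y-2}(L_Y;k).$$
*Moreover, $k[Q]$ satisfies Serre's condition $(S_r)$ if and only if $1+c(Y)\ge\min(r,d-\dim Y)$ for all flats $Y$.*

Restricting the upper bound in (a) to maximal flats gives (1). Part (b) removes the disjointness hypothesis from [K, Theorem 5.14], and (c) refines [K, Theorem 4.4]. The examples in Section 3 show that the improvement over (1) can be arbitrarily large and that the error term $\rho-d$ is best possible.

An *exceptional pair* in a graph is a pair of vertex-disjoint odd cycles with no edge between them. The edge ring of a connected graph is non-normal exactly when there is an exceptional pair [OH, SVV]. Let $\ell(\Gamma)\ge6$ be the least total length of such a pair.

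**Theorem B.** *Let $\Gamma$ be a connected graph with non-normal edge ring. Then*
$$\operatorname{depth}k[\Gamma]\ge\ell(\Gamma)+1.$$
*Equality holds if and only if there is an exceptional pair of total length $\ell(\Gamma)$ such that every other vertex has a neighbour on each of the two cycles.*

**Corollary.** *Every graph satisfies $\operatorname{depth}k[\Gamma]\ge\min(7,\dim k[\Gamma])$. In particular, the conjecture of [HHKO] holds over every field.*

*Proof.* The ring $k[\Gamma]$ is the tensor product of the edge rings of the components, and depth and dimension are additive. Each factor is either normal, hence Cohen–Macaulay, or has depth at least $7$. For connected nonbipartite $\Gamma$, the dimension is the number of vertices. ∎

Theorem B needs a separate argument from matching theory. It cannot be obtained by showing that (1) is an equality for edge rings, as the last result shows.

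**Theorem C.** *For every $d\ge16$ there is an edge ring of dimension $d$ and depth at most $15$ whose families of holes all have dimension $d-1$. It satisfies $(S_2)$ and is not Cohen–Macaulay.*

**Sources of the methods.** The double complex in Section 3 is a standard form of the Mayer–Vietoris resolution. Related constructions appear in Brun–Bruns–Römer [BBR] and, for translated face lattices, in Berkesch [B]. The case $\beta=0$ of Lemma 1 goes back to Stanley [S]. The Gallai–Edmonds theorem for vertex-weighted graphs has been used to study powers of edge ideals [LT, R]. In particular, the count in Lemma 3(i) appears in [R, §6].

## 2. Preliminaries

We use Hochster's theorem that normal affine monoid rings are Cohen–Macaulay. We also use the Danilov–Stanley theorem that the interior monomials of a positive normal affine monoid span the canonical module, which is maximal Cohen–Macaulay [BH, Theorem 6.3.5].

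Let $Q$ be non-normal and put $N=k[\overline Q]/k[Q]$. By [K, Theorem 4.2 and Corollary 4.3],
$$\operatorname{depth}k[Q]=1+\operatorname{depth}N,\qquad H^i_{\mathfrak m}(k[Q])_q\cong H^{i-1}_{\mathfrak m}(N)_q\quad(q\notin-\operatorname{relint}C). \tag{2}$$

For a face $G$, put $Q_G=Q+\mathbb ZG$ and $C_G=C+\mathbb RG$. The cone $C_G$ is cut out by the inequalities of the facets containing $G$. By [K, Corollary 3.2], for $q\in\Lambda\cap C_G$,
$$q\notin Q_G\iff q\in X_i\text{ and }G\subseteq F_i\text{ for some }i. \tag{3}$$

Local cohomology is computed by the Ishida complex [K, Theorem 4.1]. Thus $H^\bullet_{\mathfrak m}(N)_q$ is the cohomology of a complex $\mathcal K(q)$ with one basis element, in degree $\dim G$, for every face $G$ with $q\in C_G\setminus Q_G$. The differential sends $G$ to the signed sum of the basis elements covering it.

We record three facts about flats.

**Flats through a point.** Let $Y=p+\mathbb ZF$ be a flat and $q\in Y$. A family whose face contains $F$ contains $q$ if and only if it contains $p$. Also, $q+\mathbb ZF'$ meets $C$ if and only if $q\in C_{F'}$. Hence the flats through any $q\in\Lambda$ are the cosets $q+\mathbb ZF$ with $F$ in
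$$\mathcal P(q)=\{F\in L(q):q\in C_F\}.$$
This correspondence preserves inclusions.

**Finiteness.** Suppose there were infinitely many flats. Then infinitely many would have the same face $F$ and lie in the same families. Choose a hole in each of them. By Dickson's lemma we may pass to an infinite sequence $p_1,p_2,\dots$ of these holes with $p_n-p_1\in\overline Q$. These differences lie in $C\cap\mathbb RF_i$ for each of the common families, hence in $\mathbb R_+F$. They are distinct modulo $\mathbb ZF$, which is impossible because $\mathbb ZF$ has finite index in $\Lambda\cap\mathbb RF$.

**Localization.** By [K, Corollary 3.2], the flats of $Q_G$ are the flats $Y$ of $Q$ whose face contains $G$. Under this localization $L_Y$ is unchanged and $P_Y$ becomes $P_Y+\mathbb RG$.

## 3. Proof of Theorem A

Fix $q\in\Lambda$. For $F\in\mathcal P(q)$, let $\mathcal K_F$ be the quotient complex of $\mathcal K(q)$ with basis $\{G\subseteq F:q\in C_G\}$. This makes sense by (3).

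**Lemma 1.** *Let $Y=q+\mathbb ZF$. Then $H^a(\mathcal K_F)=0$ unless $\dim Y-\beta(Y)\le a\le\dim Y$.*

*Proof.* The upper bound is clear. For the lower bound we may assume $F\neq F_0$. Consider
$$M=\{(x,t)\in\Lambda\times\mathbb N: x\in(tq+\mathbb ZF)\cap C\}.$$
This is the intersection of a lattice with the closed cone over $P_Y\times\{1\}$. It is therefore a normal affine monoid, and $k[M]$ is Cohen–Macaulay. Embed $k[F]$ in $k[M]$ at level $t=0$. Let $\mathfrak m_F$ be the maximal monomial ideal of $k[F]$, and put $J=\mathfrak m_Fk[M]$.

The minimal primes of $J$ correspond to the maximal faces of $\mathbb R_+M$ that meet $\{t=0\}$ only in $\mathbb RF_0$. The faces of $\mathbb R_+M$ not contained in $\{t=0\}$ are the closed cones over the nonempty faces $B$ of $P_Y$. Such a cone has the same codimension as $B$ and meets $\{t=0\}$ in the recession cone of $B$. So the minimal primes of $J$ correspond to the maximal bounded faces of $P_Y$, and
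$$\operatorname{grade}J=\operatorname{height}J=\dim Y-\beta(Y).$$

Hence $H^a_{\mathfrak m_F}(k[M])=0$ for $a<\dim Y-\beta(Y)$. The same holds for the part of $k[M]$ at level $t=1$, which is a $k[F]$-direct summand with monomial basis $Y\cap C$. Its localization at a face $G\subseteq F$ is nonzero in degree $q$ exactly when $q\in C_G$. So its Ishida complex over $k[F]$, in degree $q$, is $\mathcal K_F$. ∎

**Lemma 2.** *The complex $\mathcal K(q)$ is quasi-isomorphic to a complex with a finite filtration whose quotients are*
$$\mathcal K_F\otimes\widetilde C^{\bullet-1}(L_{q+\mathbb ZF};k),\qquad F\in\mathcal P(q),$$
*where $\widetilde C$ denotes reduced cochains. If $\mathcal K_F$ is acyclic for all non-minimal $F\in\mathcal P(q)$, then $\mathcal K(q)$ is quasi-isomorphic to the direct sum of these quotients over the minimal $F$.*

*Proof.* For $F\subseteq F'$ there is a projection of complexes $\pi:\mathcal K_{F'}\to\mathcal K_F$. Form the double complex
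$$T^j=\bigoplus_{F^0\subsetneq\dots\subsetneq F^j\text{ in }\mathcal P(q)}\mathcal K_{F^0},$$
$$(\partial x)(F^0,\dots,F^{j+1})=\pi x(F^1,\dots,F^{j+1})+\sum_{s\ge1}(-1)^sx(F^0,\dots,\widehat{F^s},\dots,F^{j+1}).$$

Fix a basis element $G$ of $\mathcal K(q)$. Under $\partial$, the $G$-components form the cochain complex of the order complex of $\{F\in\mathcal P(q):F\supseteq G\}$. This poset is nonempty by (3). It is closed under intersection, so it has a least element and is contractible. Therefore the projections $\mathcal K(q)\to T^0$ induce a quasi-isomorphism $\mathcal K(q)\to\operatorname{Tot}T$.

The map $\partial$ preserves or decreases the first member $F^0$ of a chain. Filtering by $F^0$ along a linear extension of $\mathcal P(q)$ gives the stated quotients, up to the sign of the differential. For each minimal $F$, the summands with $F^0=F$ form a subcomplex. Under the additional hypothesis, the quotient by the direct sum of these subcomplexes is acyclic. ∎

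**Proof of (a) and (c).** Suppose $H^n_{\mathfrak m}(N)_q\ne0$. By Lemma 2 there are a flat $Y=q+\mathbb ZF$ and integers $a,j$ with
$$a+j+1=n,\qquad H^a(\mathcal K_F)\ne0,\qquad \widetilde H^j(L_Y;k)\ne0.$$
Lemma 1 and (2) now give the lower bound in (a) and the first assertion of (c).

Conversely, let $Y=p+\mathbb ZF$ be a flat, with $p$ a hole. Choose $f\in F$ in the relative interior of $\mathbb R_+F$, and put $q=p-tf$ for a large integer $t$. Then $q$ violates the inequality of every facet not containing $F$ and satisfies the others. So $q\in C_G$ if and only if $G\supseteq F$.

It follows that $F$ is the least element of $\mathcal P(q)$ and that $\mathcal K_F$ is $k$ in degree $\dim F$. For $F'\supsetneq F$, the complex $\mathcal K_{F'}$ has the interval $[F,F']$ as its basis. It is a shifted augmented cochain complex of a nonempty polytope, so it is acyclic. Lemma 2 gives
$$H^n_{\mathfrak m}(N)_q\cong\widetilde H^{n-\dim Y-1}(L_Y;k).$$
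Since $F$ is a proper face and $q\in C_F$, we have $q\notin-\operatorname{relint}C$. So (2) gives the second assertion of (c) and the upper bound in (a).

**Proof of (b).** Work modulo $\mathbb RF_0$. A bounded face of $P_Y$ has the form $B=(p+\mathbb RF)\cap\mathbb R_+G$, where $F$ and $G$ have no common ray. Choose a generator on each of the $\rho$ rays of $C$. The linear relations among them form a space of dimension $\rho-d$. The subspace of relations supported on the rays of $F$ and $G$ surjects onto $\mathbb RF\cap\mathbb RG$, by summing the terms belonging to $F$. Hence
$$\dim B\le\dim(\mathbb RF\cap\mathbb RG)\le\rho-d.$$

If $Q$ is seminormal, then $X_i\subseteq\mathbb RF_i$ for all $i$ [K, Proposition 5.5]. A hole $p$ then lies in $\mathbb R_+F_i$ whenever $p\in X_i$, so it lies in $\mathbb R_+F$ for every $F\in L(p)$. Thus $P_Y=\mathbb R_+F$ and $\beta(Y)=0$.

**Proof of (d).** Let $F\in\mathcal P(q)$ and $Y=q+\mathbb ZF$. By Lemma 1, $\mathcal K_F$ has cohomology only in degree $\dim F$. This cohomology is nonzero exactly when no facet $G$ of $F$ satisfies $q\in C_G$. For $G\subseteq F$, the condition $q\in C_G$ is equivalent to $q\in P_Y+\mathbb RG$. So $\mathcal K_F$ is non-acyclic exactly when $q\in Y^-$. In that case $\mathcal K_F$ is $k$ in degree $\dim F$, and $F$ is minimal in $\mathcal P(q)$. Lemma 2 and (2) give the formula.

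Condition $(S_r)$ can be tested at graded primes. It therefore says that $\operatorname{depth}k[Q_G]\ge\min(r,d-\dim G)$ for every face $G$. This is automatic if $Q_G$ is normal. Otherwise, (a) applied to $Q_G$ gives
$$\operatorname{depth}k[Q_G]=1+\min_Y\big(\dim Y-\dim G+c(Y)\big),$$
where $Y$ runs over the flats whose face contains $G$. For fixed $Y$, the resulting inequalities all follow from the one in which $G$ is the face of $Y$. That is the stated condition. ∎

**Example 1.** Let $Q=Q'\times Q'$, where $Q'=\mathbb N^n\setminus\{(1,0,\dots,0)\}$ and $n\ge2$. There are two families of dimension $n$, so (1) gives depth at most $n+1$. They meet in a flat $Y$ with $\dim Y=0$ and $c(Y)=1$. Theorem A gives the exact depth $2$.

**Example 2.** Let $Q'$ be generated by the vectors $(x,y,1)$ with $x\in\{0,1\}$ and $y\in\{0,2,3\}$. Its algebra has depth $2$ [TH; K, Example 4.5]. Its only family is $\{y=1\}$, with polyhedron $\{0\le x\le z,\ z\ge1/3\}$, so $\beta=1$.

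The product $Q=(Q')^n$ has $d=3n$, $\rho=4n$ and depth $2n$. Its flats are $\{y_i=1\text{ for }i\in S\}$ for nonempty $S\subseteq\{1,\dots,n\}$. They have dimension $3n-|S|$, with $c=|S|-1$ and $\beta=|S|$. The bounds in (a) are $2n$ and $3n$. So the lower bound is attained, and the gap is exactly $\rho-d$.

## 4. Proof of Theorem B

Let $\Gamma$ be a connected nonbipartite graph on $V$. Write $\mathbf 1_S$ for the indicator vector of $S\subseteq V$, and $b(S)=\sum_{v\in S}b_v$. Identify an edge $uv$ with $\mathbf 1_u+\mathbf 1_v$, and let $Q=Q(\Gamma)$ be the monoid generated by the edges. Then $\Lambda=\{b\in\mathbb Z^V:b(V)\text{ even}\}$, and $C$ is full-dimensional with dual cone
$$C^\vee=\{y\in\mathbb R^V:y_u+y_v\ge0\text{ for all edges }uv\}.$$
We write $k\{H\}$ for a module with monomial basis $H$, on which an edge $e$ sends $t^b$ to $t^{b+e}$ if $b+e\in H$ and to $0$ otherwise.

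The plan is to filter $N$ so that each quotient is a tensor product, at least two of whose factors have large depth.

### 4.1. Critical vectors and the Gallai–Edmonds decomposition

Let $W\subseteq V$ induce a connected graph with at least two vertices, and put
$$\operatorname{Cr}(W)=\{x\in\mathbb N^W:x-\mathbf 1_v\in Q(\Gamma[W])\text{ for all }v\in W\}.$$
This set is stable under adding edges of $\Gamma[W]$. Its elements have positive coordinates and odd sum. If it is nonempty, then $\Gamma[W]$ is nonbipartite: for an edge $uv$, the vectors $x-\mathbf 1_u$ and $x-\mathbf 1_v$ cannot both have equal sums on the two colour classes.

If $y\in\mathbb R^W$ is nonnegative on the edges of $\Gamma[W]$, then
$$\langle y,x\rangle\ge\max_{v\in W}|y_v|\qquad(x\in\operatorname{Cr}(W)). \tag{4}$$
Indeed, $\langle y,x\rangle\ge y_v$ for all $v$, and each $v$ has a neighbour $u\in W$, for which $y_u\ge-y_v$.

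For $b\in\mathbb N^V$, let $\Gamma^b$ have $b_v$ copies of each vertex $v$, with two copies adjacent when the original vertices are. Let $\delta(b)$ be the number of vertices missed by a maximum matching of $\Gamma^b$. Then $\delta(b)\equiv b(V)\pmod 2$, and $b\in Q$ if and only if $\delta(b)=0$.

Let $D(b)$ be the set of vertices having a copy that is missed by some maximum matching. By symmetry, every copy of such a vertex has this property. Call $(\delta(b),D(b))$ the *type* of $b$. Adding one edge to a matching shows that, for every edge $e$,
$$\delta(b+e)\le\delta(b),\quad\text{and equality implies }D(b)\subseteq D(b+e). \tag{5}$$

The set $D=D(b)$ determines a partition of $V$ into the following parts:

* $I$ is the set of isolated vertices of $\Gamma[D]$;
* $V_1,\dots,V_r$ are the vertex sets of the other components of $\Gamma[D]$;
* $A$ is the set of vertices outside $D$ with a neighbour in $D$;
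* $Z=V\setminus(D\cup A)$.

Put $V^*=V_1\cup\dots\cup V_r$. The copies of $D$ induce a subgraph of $\Gamma^b$ with $r+b(I)$ components, which we call *blocks*. The Gallai–Edmonds theorem [LP, Theorem 3.2.1], applied to $\Gamma^b$, gives the following.

* **(G1)** The blocks are factor-critical, that is, $b|_{V_j}\in\operatorname{Cr}(V_j)$ for all $j$.
* **(G2)** Every maximum matching matches all copies of $Z$ among themselves, matches all copies of $A$ into distinct blocks, and matches all but one vertex of each block inside that block.
* **(G3)** $\delta(b)=r+b(I)-b(A)$.

By the definition of $D$ and (G2), for each block there is a maximum matching that matches no copy of $A$ into it.

We also need an elementary observation.

* **(G4)** Let $b'\in\mathbb N^V$ have $b'(V_j)$ odd for all $j$. Then every matching of $\Gamma^{b'}$ misses at least $r+b'(I)-b'(A)$ copies of vertices of $D$. If $\delta(b')$ equals this number, then $D(b')\subseteq D$.

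This holds because the copies of each $V_j$, and each single copy of a vertex of $I$, form an odd set whose outside neighbours are copies of $A$.

**Lemma 3.** *Let $b\in\mathbb N^V$, with the notation above.*

*(i) If $b\in C$, then $r\ge\delta(b)$.*

*(ii) If $e$ is an edge inside $Z$ or between $A$ and $I$, then $b+e$ has the same type as $b$.*

*(iii) Let $b'$ agree with $b$ outside $V^*$ and satisfy $b'|_{V_j}\in\operatorname{Cr}(V_j)$ for all $j$. Then $b'$ has the same type as $b$. Moreover, $b'\in C$ if and only if $b\in C$, and $b'\in\operatorname{int}C$ if and only if $b\in\operatorname{int}C$.*

*Proof.* (i) The vector $\mathbf 1_A-\mathbf 1_I$ lies in $C^\vee$, so $b(A)\ge b(I)$. Now use (G3).

(ii) Adding $e$ changes neither $b(I)-b(A)$ nor any $b(V_j)$. Apply (G3), (G4) and (5).

(iii) Take a maximum matching of $\Gamma^b$. Keep its edges that avoid the copies of $V^*$. For each $j$, at most one of its edges joins a copy of $A$ to a copy of some $v\in V_j$. Attach that edge to a copy of $v$ in $\Gamma^{b'}$. The remaining copies of $V_j$ can be matched perfectly, because $b'|_{V_j}\in\operatorname{Cr}(V_j)$. If there is no such edge, we can match all copies of $V_j$ except one, chosen arbitrarily.

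This gives a matching of $\Gamma^{b'}$ missing $\delta(b)$ vertices. By (G3) and (G4), $\delta(b')=\delta(b)$ and $D(b')\subseteq D$. If the original matching misses a copy of $v$, the new one can be chosen to do so too. Hence $D(b')=D$.

For the remaining assertions, we show that only inequalities vanishing on $V^*$ need to be tested. Given $y\in C^\vee$, define
$$y'_v=\begin{cases}0&v\in V^*,\\ \min(y_v,0)&v\in I,\\ \max(y_v,0)&v\in A,\\ y_v&v\in Z.\end{cases}$$
If $y'_v<0$, then $v\in I\cup Z$ and $y'_v=y_v$. Every neighbour $u$ of such a $v$ lies in $A\cup Z$, so $y'_u\ge y_u$. Thus $y'\in C^\vee$. We claim that
$$\langle y,b\rangle\ge\langle y',b\rangle,\quad\text{with equality only if }y=y'. \tag{6}$$

If $D=\emptyset$, then $y=y'$. Otherwise, give the block of $V_j$ the weight $\max_{v\in V_j}|y_v|$, and give each copy of $i\in I$ the weight $\max(y_i,0)$. By (4) and (G1),
$$\langle y-y',b\rangle\ \ge\ \sum_{\text{blocks}}\text{weight}\ -\ \sum_{a\in A}b_a\max(-y_a,0).$$
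A block containing a copy of a neighbour of $a$ has weight at least $\max(-y_a,0)$. Given any block, we can match the copies of $A$ into distinct blocks other than that one. So the right-hand side is at least the weight of any given block, and in particular it is nonnegative.

If $\langle y-y',b\rangle=0$, all weights vanish. Then $y=0$ on $V^*$ and $y\le0$ on $I$. Also $y\ge0$ on $A$, since every vertex of $A$ has a neighbour in $D$. So $y=y'$, which proves (6).

By (6), $b\in C$ if and only if $\langle y,b\rangle\ge0$ for all $y\in C^\vee$ vanishing on $V^*$. Likewise, $b\in\operatorname{int}C$ if and only if $\langle y,b\rangle>0$ for all nonzero such $y$. The same criteria apply to $b'$, since it has the same type. They involve only coordinates on which $b$ and $b'$ agree. ∎

### 4.2. The filtration

Put $\Omega=\{b\in\mathbb Z^V\cap\operatorname{int}C:b(V)\text{ odd}\}$. By (4), $\operatorname{Cr}(V)\subseteq\Omega$. Note that $\operatorname{Cr}(V)$ is the set of vectors of type $(1,V)$.

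The normal monoid ring $k[\mathbb Z^V\cap C]$ is finite over $k[\Gamma]$, and $k\{\Omega\}$ is a $k[\Gamma]$-direct summand of its canonical module. Hence
$$\operatorname{depth}k\{\Omega\}=|V|. \tag{7}$$

**Lemma 4.** *Let $H=\overline Q\setminus Q$ or $H=\Omega\setminus\operatorname{Cr}(V)$, and let $H_\tau$ be the set of its elements of type $\tau$. Then $k\{H\}$ has a finite filtration with quotients $k\{H_\tau\}$. If $H_\tau\neq\emptyset$, then*
$$H_\tau=\operatorname{Cr}(V_1)\times\dots\times\operatorname{Cr}(V_r)\times B$$
*for some $B\subseteq\mathbb N^{V\setminus V^*}$, and*
$$\operatorname{depth}k\{H_\tau\}=\sum_{j=1}^r\operatorname{depth}k\{\operatorname{Cr}(V_j)\}+\operatorname{depth}k\{B\}. \tag{8}$$
*The factors are regarded as modules over the edge rings of $\Gamma[V_j]$ and $\Gamma[V\setminus V^*]$.*

*Proof.* By Lemma 3(i), only finitely many types occur. Order them by increasing $\delta$, and for equal $\delta$ by decreasing $|D|$, breaking ties arbitrarily. By (5), initial segments span submodules. This gives the filtration.

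Membership in $H$ depends only on the type and on membership in $C$, respectively $\operatorname{int}C$. So (G1) and Lemma 3(iii) give the product decomposition.

An edge with exactly one end in some $V_j$ changes the parity of $b(V_j)$, so it annihilates $k\{H_\tau\}$. Every other edge acts on just one factor. Thus $k\{H_\tau\}$ is the tensor product over $k$ of the modules $k\{\operatorname{Cr}(V_j)\}$ and $k\{B\}$. These are finitely generated graded modules over polynomial rings in disjoint sets of edge variables. Depth is additive for such products, as one sees by tensoring minimal free resolutions and applying the Auslander–Buchsbaum formula. ∎

Let $g(\Gamma)$ be the length of a shortest odd cycle of $\Gamma$.

**Lemma 5.** *We have $\operatorname{depth}k\{\operatorname{Cr}(V)\}\ge\min(|V|,g(\Gamma)+1)$. In particular, this depth is at least $g(\Gamma)$, and equality forces $\Gamma$ to be a cycle.*

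*Proof.* Use induction on $|V|$. Let $H=\Omega\setminus\operatorname{Cr}(V)$. If $H=\emptyset$, apply (7).

Otherwise, let $b\in H$. Then $\delta(b)$ is odd, so $r\ge1$ by Lemma 3(i). Also $V_1\ne V$, by (G1) and because $b\notin\operatorname{Cr}(V)$. The graph $\Gamma[V_1]$ is connected and nonbipartite, so by induction
$$\operatorname{depth}k\{\operatorname{Cr}(V_1)\}\ge g(\Gamma[V_1])\ge g(\Gamma).$$
Lemma 4 now gives $\operatorname{depth}k\{H\}\ge g(\Gamma)$. The bound follows from (7) and the exact sequence
$$0\to k\{\operatorname{Cr}(V)\}\to k\{\Omega\}\to k\{H\}\to0.$$
If the depth equals $g(\Gamma)$, then $|V|=g(\Gamma)$. A shortest odd cycle has no chord, so $\Gamma$ is a cycle. ∎

### 4.3. The inequality

Let $k[\Gamma]$ be non-normal and put $\ell=\ell(\Gamma)$. Take $H=\overline Q\setminus Q$, so that $N=k\{H\}$.

A hole $b$ has $\delta(b)\ge2$, so $r\ge2$ by Lemma 3(i). No edge joins $V_1$ to $V_2$. Hence shortest odd cycles of $\Gamma[V_1]$ and $\Gamma[V_2]$ form an exceptional pair. By (8) and Lemma 5,
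$$\operatorname{depth}k\{H_\tau\}\ge g(\Gamma[V_1])+g(\Gamma[V_2])\ge\ell$$
for every type $\tau$ that occurs. Thus $\operatorname{depth}N\ge\ell$, and (2) gives $\operatorname{depth}k[\Gamma]\ge\ell+1$.

### 4.4. The case of equality

Consider an exceptional pair of total length $\ell$, on vertex sets $W_1,W_2$. By minimality, both cycles are chordless. Put $W=W_1\cup W_2$ and $p=\mathbf 1_W$. The $\ell$ edges of the two cycles are linearly independent. They generate the face $F$ of $Q$ cut out by $\mathbf 1_{V\setminus W}\in C^\vee$. The vector $p$ is half their sum, and $p\notin\mathbb ZF$.

Call a degree $q$ *special* for this pair if
$$q\in(p+\mathbb ZF)\cap(-\operatorname{relint}\mathbb R_+F).$$
For example, $-p$ is special. By (2), equality holds in Theorem B exactly when $H^\ell_{\mathfrak m}(N)\neq0$. So the following two steps complete the proof.

**Step 1.** *If $H^\ell_{\mathfrak m}(N)_q\ne0$, then $q$ is special for some exceptional pair of total length $\ell$.*

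Some quotient in the filtration has $H^\ell_{\mathfrak m}(k\{H_\tau\})_q\ne0$, and therefore has depth exactly $\ell$. By (8) and Lemma 5, we get $r=2$, the graphs $\Gamma[V_1]$ and $\Gamma[V_2]$ are odd cycles of total length $\ell$, and $\operatorname{depth}k\{B\}=0$.

By Lemma 3(ii), an edge inside $Z$ or between $A$ and $I$ would be a nonzerodivisor on $k\{B\}$. So there is no such edge. Since $\Gamma$ is connected, $I=\emptyset$. For $b\in H_\tau$, (G2) now gives $b|_Z=0$. Since $\delta(b)=r=2$, (G3) gives $b|_A=0$. Hence $B=\{0\}$.

The edges of an odd cycle on $V_j$ form a basis of $\mathbb R^{V_j}$. In this basis, an integer vector of odd sum has all its coordinates in $\frac12+\mathbb Z$. For elements of $\operatorname{Cr}(V_j)$ these coordinates are positive, by (4). As $\mathbf 1_{V_j}\in\operatorname{Cr}(V_j)$, it follows that $\operatorname{Cr}(V_j)=\mathbf 1_{V_j}+Q(\Gamma[V_j])$.

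So $H_\tau=p+F$ for the pair $W_j=V_j$, and $k\{H_\tau\}$ is a shifted polynomial ring. Its top local cohomology lies in the degrees $p-\sum_e n_ee$, where $e$ runs over the $\ell$ edges and all $n_e\ge1$. These degrees are special.

**Step 2.** *If $q$ is special, then $H^\ell_{\mathfrak m}(N)_q\ne0$ if and only if every vertex outside $W$ has neighbours in both $W_1$ and $W_2$.*

We have $q\in C_G$ exactly when $G\supseteq F$. For such $G$, the equality $Q_G\cap\mathbb RG=\mathbb ZG$ shows that $q\in Q_G$ exactly when $p\in\mathbb ZG$. Thus $\mathcal K(q)$ starts in degree $\ell$ with the single basis element $F$. Consequently, $H^\ell_{\mathfrak m}(N)_q\ne0$ if and only if
$$p\in\mathbb ZG\quad\text{for every face }G\supsetneq F. \tag{9}$$

Suppose every vertex outside $W$ has neighbours in both cycles. Let $G\supsetneq F$ be cut out by $y\in C^\vee$. Since the cycles are odd, $y=0$ on $W$, and hence $y\ge0$ everywhere. As $G\ne F$, some $w\notin W$ has $y_w=0$. So $G$ contains edges $wu_1$ and $wu_2$ with $u_j\in W_j$. The vectors $\mathbf 1_{W_j}-\mathbf 1_{u_j}$ and $2\cdot\mathbf 1_{u_2}$ lie in $\mathbb ZF$, and $\mathbf 1_{u_1}-\mathbf 1_{u_2}\in\mathbb ZG$. Adding these four vectors gives $p\in\mathbb ZG$, so (9) holds.

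Conversely, suppose some $w\notin W$ has no neighbour in $W_2$, say. Define $y\in C^\vee$ to be $0$ on $W$ and $1$ outside $W\cup\{w\}$, with $y_w=0$ if $w$ has a neighbour in $W_1$ and $y_w=-1$ otherwise. The face $G$ cut out by $y$ contains $F$ and an edge at $w$. It contains no edge with exactly one end in $W_2$. So every element of $\mathbb ZG$ has even sum on $W_2$, and $p\notin\mathbb ZG$. Thus (9) fails. ∎

## 5. Proof of Theorem C

Let $\Gamma'$ be the disjoint union of four triangles $T_1,\dots,T_4$ and a set $I$ of two isolated vertices. Form $\Gamma$ by adding an independent set $U$ of $d-14\ge2$ vertices, each adjacent to every vertex of $\Gamma'$. Then $\dim k[\Gamma]=d$.

**The families of holes.** Every $b\in\overline Q$ satisfies $b(U)\le b(V\setminus U)$, and the two sides have the same parity. Hence $\Gamma^b$ has a perfect matching if and only if a maximum matching of $(\Gamma')^b$ misses at most $b(U)$ vertices. Indeed, one can then delete edges from that matching until it misses exactly $b(U)$ vertices, and match these to the copies of $U$.

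Let $\varepsilon_j(b)\in\{0,1\}$ be the parity of $b(T_j)$. A maximum matching of $(\Gamma')^b$ misses exactly
$$b(I)+\sum_{j=1}^4\max\Big(\varepsilon_j(b),\ \max_{v\in T_j}\big(2b_v-b(T_j)\big)\Big)$$
vertices. For a set $S$ of triangle vertices with at most one vertex in each triangle, put
$$\sigma_S(b)=b(U)-b(I)-\sum_{j}\sum_{v\in S\cap T_j}\big(2b_v-b(T_j)\big).$$
Then $b\in\overline Q$ is a hole if and only if, for some $S$,
$$\sigma_S(b)<\sum_{j:\,T_j\cap S=\emptyset}\varepsilon_j(b). \tag{10}$$

The form $\sigma_S$ is nonnegative on all edges. The edges on which it vanishes form a spanning subgraph, whose components are the triangles disjoint from $S$ and one bipartite graph. These edges have rank $d-1$, so they generate a facet $F_S$.

Both sides of (10) are constant on cosets of $\mathbb ZF_S$, and only finitely many cosets satisfy $0\le\sigma_S<4$. By uniqueness of the irredundant decomposition, every family of holes is a coset of some $\mathbb ZF_S$ on which $\sigma_S\ge0$. In particular, all families have dimension $d-1$. By [K, Theorem 5.2], this is equivalent to $(S_2)$.

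**The depth.** Let $q\in\Lambda$ be $0$ on $U$, $-1$ on $I$ and $-3$ on all triangle vertices. Then $\sigma_S(q)=2-3|S|$, and $q$ satisfies (10) for $S=\emptyset$. So $q\in C_{F_\emptyset}\setminus Q_{F_\emptyset}$, and the only family through $q$ is $q+\mathbb ZF_\emptyset$. By (3), the basis of $\mathcal K(q)$ consists of the faces $G\subseteq F_\emptyset$ with $q\in C_G$.

The monoid $F_\emptyset$ is the product of the free monoid on the twelve triangle edges and the edge monoid of the complete bipartite graph on $U\sqcup I$. The cone of the latter is the cone over a product of two simplices. Let $G\subseteq F_\emptyset$ be a face.

* If $G$ omits the triangle edge opposite a vertex $v$, then $\sigma_{\{v\}}$ vanishes on $G$ and is negative at $q$.
* If no edge of $G$ meets some $i\in I$, then the $i$-th coordinate vanishes on $G$ and is negative at $q$.

In both cases $q\notin C_G$. The remaining faces are the faces $G_{U'}$, for $\emptyset\ne U'\subseteq U$, generated by all triangle edges and all edges between $U'$ and $I$. For $u\in U'$ we have, modulo $\mathbb RG_{U'}$,
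$$q\equiv2\cdot\mathbf 1_u+\mathbf 1_{T_1}=\tfrac23\sum_{v\in T_1}(\mathbf 1_u+\mathbf 1_v)+\tfrac16\sum_{e\in E(T_1)}e\ \in C.$$
So all the faces $G_{U'}$ occur in $\mathcal K(q)$.

Since $\dim G_{U'}=13+|U'|$, the complex $\mathcal K(q)$ is the unaugmented cochain complex of the simplex on $U$, starting in degree $14$. Hence $H^{14}_{\mathfrak m}(N)_q\cong k$, and (2) gives $\operatorname{depth}k[\Gamma]\le15<d$. ∎

## References

[B] C. Berkesch, *The rank of a hypergeometric system*, Compos. Math. 147 (2011).

[BBR] M. Brun, W. Bruns, T. Römer, *Cohomology of partially ordered sets and local cohomology of section rings*, Adv. Math. 208 (2007); arXiv:math/0502517.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[BLR] W. Bruns, P. Li, T. Römer, *On seminormal monoid rings*, J. Algebra 302 (2006); arXiv:math/0506221.

[HHKO] T. Hibi, A. Higashitani, K. Kimura, A. B. O'Keefe, *Depth of edge rings arising from finite graphs*, Proc. Amer. Math. Soc. 139 (2011); arXiv:1009.1472.

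[K] L. Katthän, *Non-normal affine monoids*, arXiv:1209.6258. Statement numbers refer to the preprint.

[LP] L. Lovász, M. D. Plummer, *Matching Theory*, North-Holland, 1986.

[LT] H. M. Lam, N. V. Trung, *Associated primes of powers of edge ideals and ear decompositions of graphs*, Trans. Amer. Math. Soc. 372 (2019).

[MY] L. F. Matusevich, B. Yu, *Graded local cohomology of modules over semigroup rings*, arXiv:2211.10577.

[OH] H. Ohsugi, T. Hibi, *Normal polytopes arising from finite graphs*, J. Algebra 207 (1998).

[R] *The regularity of symbolic-ordinary discrepancy of edge ideals and Minh's conjecture*, arXiv:2612.02034.

[S] R. P. Stanley, *Linear Diophantine equations and local cohomology*, Invent. Math. 68 (1982).

[SVV] A. Simis, W. V. Vasconcelos, R. H. Villarreal, *The integral closure of subrings associated to graphs*, J. Algebra 199 (1998).

[TH] N. V. Trung, L. T. Hoa, *Affine semigroups and Cohen–Macaulay rings generated by monomials*, Trans. Amer. Math. Soc. 298 (1986).
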